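\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ha}{\mathcal H_{\mathrm{amb}}}
\newcommand{\Hp}{\mathcal H_{\mathrm{prim}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Conjecture $\calO$ and Gamma conjecture I for\\ Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
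\maketitle

\begin{abstract}
We prove Conjecture $\calO$ and Gamma conjecture I of Galkin, Golyshev and Iritani for all smooth Fano weighted complete intersections of dimension at least three, and their orbifold versions for all quasismooth ones with canonical singularities. For an arbitrary quasismooth Fano weighted complete intersection we prove the same statements at an explicit point of big quantum cohomology. No convexity or Gorenstein condition is imposed, and the spectrum is determined on the whole orbifold cohomology. The proof splits the quantum D-module into a hypergeometric summand and a summand which has no quantum corrections.
\end{abstract}

\section{Introduction}\label{intro}

The quantum connection
\[
\nabla_{z\partial_z}=z\partial_z-\tfrac1z\,c_1\!\star\;+\;\mu
\]
of a Fano manifold $X$ has an irregular singularity at $z=0$. Galkin, Golyshev and Iritani \cite{GGI} made two predictions about its leading behaviour. Conjecture $\calO$ says that the spectral radius of $c_1\star$ is a simple eigenvalue, and restricts the other eigenvalues of the same modulus. Gamma conjecture I says that the flat section of fastest decay corresponds to the characteristic class $\hG_X=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $TX$.

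The conjectures are known for Grassmannians \cite{GGI}, flag varieties \cite{CL,Ch}, Fano threefolds of Picard rank one \cite{GZ}, complete intersections in projective space \cite{GI,SS,Ke}, and del Pezzo surfaces \cite{HKLY}. The threefolds and surfaces include several smooth weighted hypersurfaces. Both conjectures fail for some toric Fano manifolds \cite{GHIKLS}, so the problem is to determine where they hold. Here we settle this for complete intersections
\[
X_{d_1,\dots,d_r}\subseteq\P(w_0,\dots,w_N).
\]
These are usually orbifolds, and we use the orbifold Gamma class of Iritani \cite{Ir09}. For related work on toric orbifolds, and on hypersurfaces and complete intersections under convexity assumptions, see \cite{CCLT,Ir09,Ir11,Ac}.

There are two difficulties. If the line bundles $\calO(d_j)$ are not pulled back from the coarse space, the quantum Lefschetz principle can fail \cite{CGIJJM}. Moreover, a mirror theorem describes only classes which come from the ambient space, whereas Conjecture $\calO$ concerns all classes, and any twisted sector may have primitive cohomology.

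Our first aim is to find the spectrum on the whole cohomology (section \ref{spectrum}). We show that the two-pointed quasimap correspondences are restricted from the ambient space, and apply Zhou's wall-crossing theorem \cite{Zh}. That two-pointed quasimaps behave well without convexity was observed by Heath and Shoemaker \cite{HS}. The remaining part of the D-module is given by the hypergeometric operator considered for hypersurfaces by Corti and Golyshev \cite{CG} and by Guest and Sakai \cite{GS}.

Our second aim is to identify the flat sections of fastest decay (section \ref{asymptotics}). For this we use Mellin--Barnes integrals and Stirling's formula, as is done for manifolds in \cite{GGI,GZ,GI}.

These results hold at a point $\tau$ given by the mirror map. Our third aim is to pass to $\tau=0$, where the conjectures are stated. We do this for canonical singularities in section \ref{canonical}. For worse singularities $\tau$ may have twisted components, and then we make no claim at $\tau=0$.

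\section{Notation for weighted complete intersections}\label{notation}

Let $w_0\le\dots\le w_N$ be positive integers, and let $F_1,\dots,F_r$ be weighted homogeneous polynomials of degrees $d_1\le\dots\le d_r$. We assume that they are \emph{quasismooth}: their differentials are independent at every nonzero common zero. Eliminating variables if necessary, we may assume that they have no linear terms. Let $X$ be their zero locus in the stack $\P=\P(w_0,\dots,w_N)$. We put $H=c_1(\calO(1))$, and assume
\[
n=\dim X=N-r\ge1,\qquad \iota=\sum w_i-\sum d_j>0 .
\]
Thus $c_1=c_1(X)=\iota H$. We call $\iota$ the index. Two constants will occur throughout:
\[
A=\prod d_j^{d_j}\Big/\prod w_i^{w_i},\qquad T=\iota A^{1/\iota}.
\]

Our labelling of sectors is that of \cite{CCLT,GS}. Write $\fr x$ for the fractional part of $x$. For $f\in[0,1)$, let $X_f$ be the part of the inertia stack $IX$ on which the distinguished automorphism acts on $\calO(1)$ by $e^{-2\pi if}$, and let $\one_f$ be its unit class. Put
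\[
u_f=\#\{i\mid w_if\in\Z\},\qquad v_f=\#\{j\mid d_jf\in\Z\}.
\]

\begin{lemma}\label{sectors} $ $

\noindent(1) $X_f$ is cut out transversally, in the corresponding sector of $\P$, by the $F_j$ with $d_jf\in\Z$. It is nonempty if and only if $u_f>v_f$, and then
\[
\dim X_f=u_f-v_f-1,\qquad
\int_{X_f}H^{u_f-v_f-1}=\prod_{d_jf\in\Z}d_j\Big/\prod_{w_if\in\Z}w_i .
\]

\noindent(2) \textup{(\cite{IF})} $d_j>w_{n+j}$ for $1\le j\le r$.
\end{lemma}

\begin{proof}
The other equations vanish identically on the sector. At a fixed point the differential of $(F_1,\dots,F_r)$ is equivariant and surjective, so its invariant part is surjective. This gives (1).

If $d_j\le w_{n+j}$, then $F_1,\dots,F_j$ do not involve the last $r-j+1$ coordinates, so they vanish to second order on the corresponding coordinate subspace. The other $r-j$ equations have a nonzero common zero there, contradicting quasismoothness.
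\end{proof}

The orbifold cohomology is $\HH=\bigoplus_fH^\ast(X_f;\C)$. We use complex degrees, so that $\deg H=1$ and
\[
\deg\one_f=\age f=\sum_i\fr{-w_if}-\sum_j\fr{-d_jf}\ \ge0 .
\]
The Poincar\'e pairing $(\ ,\ )$ pairs $X_f$ with $X_{\fr{-f}}$, and $\mu=\deg-\frac n2$ is skew with respect to it. We say that $X$ is \emph{canonical} if $\age f\ge1$ for each nonempty sector with $f\ne0$. By the Reid--Tai criterion, this means that $X$ is the natural stack of a variety with canonical quotient singularities. Smooth varieties are included.

Let $\Ha$ be the span of the classes $H^k\one_f$. By Lemma \ref{sectors}, the pairing is nondegenerate on $\Ha$, and
\[
\ell=\dim\Ha=\sum_f\max(u_f-v_f,0).
\]
Let $\Hp$ be its orthogonal complement. Both summands are preserved by $\mu$ and by $H\cup$.

The Gamma class of \cite{Ir09} is $\hG_X=\sum_f\hG_f$, where
\[
\hG_f=\frac{\prod_i\Gamma(1-\fr{-w_if}+w_iH)}{\prod_j\Gamma(1-\fr{-d_jf}+d_jH)}\,\one_f .
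\]
Up to an overall constant, the class attached there to the line bundle $\calO(k)$ is
\[
\Psi_k=\sum_fe^{2\pi ik(H+f)}\,\hG_f .
\]
In particular $\Psi_0=\hG_X$.

\section{The Gamma conjecture: statement of results}\label{results}

The $I$-function of $X$ is $I(q,z)=q^{H/z}\sum_{d\ge0}q^dI_d(z)$, where
\[
I_d(z)=\frac{\prod_j\prod_{0<b\le d_jd,\ \fr b=\fr{d_jd}}(d_jH+bz)}
{\prod_i\prod_{0<b\le w_id,\ \fr b=\fr{w_id}}(w_iH+bz)}\ \one_{\fr d},
\]
and $d$ runs over the rational numbers for which $X_{\fr d}\neq\emptyset$. Counting factors shows that $I_d$ is $z^{-\iota d-\age\fr d}\one_{\fr d}$ times an invertible power series in $H/z$. For $d>0$ the number $\iota d+\age\fr d$ is a positive integer. Hence
\[
\sum_dq^dI_d(z)=1+\tau(q)z^{-1}+O(z^{-2}),
\]
where $\tau(q)$ is a linear combination of the finitely many $q^d\one_{\fr d}$ with
\begin{equation}\label{mirrormap}
d>0,\qquad \iota d+\age\fr d=1 .
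\end{equation}

Let $\star_q$ be the big quantum product at $H\log q+\tau(q)$, with the Novikov variable set equal to $1$. As $\iota>0$ and the components of $\tau(q)$ have degree less than $1$, it is given by finite sums. Put $\partial=q\frac d{dq}$. By (\ref{mirrormap}), the Euler field at this point is $E=\iota(H+\partial\tau)$. At $q=1$ we write $\star$ for the product and
\[
\nabla=z\partial_z-\tfrac1zE\star\;+\;\mu
\]
for the quantum connection.

Let $L(q,z)$ be the standard fundamental solution at $H\log q+\tau(q)$ (see \cite{Ir09}). It is a power series in a root of $q$, with constant term the identity, multiplied on the right by $q^{-H/z}$. It satisfies
\begin{equation}\label{L}
\bigl(z\partial+(H+\partial\tau)\star_q\bigr)L=0,\qquad (L(q,z)a,L(q,-z)b)=(a,b).
\end{equation}
The flat sections of $\nabla$ are
\[
s_a(z)=L(1,z)z^{-\mu}z^{c_1}a,\qquad a\in\HH .
\]

\begin{theorem}\label{main}
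Let $X$ be any quasismooth Fano weighted complete intersection.

\noindent(1) The characteristic polynomial of $E\star$ on $\HH$ is $\lambda^{\dim\HH-\iota}(\lambda^\iota-T^\iota)$.

\noindent(2) Let $k\in\Z$, and let $z\to0$ along the ray $\arg z=-2\pi k/\iota$. Then $e^{T/|z|}s_a(z)$ is bounded by a power of $|z|^{-1}$ if and only if $a\in\C\Psi_k$.

\noindent(3) There is a constant $\kappa>0$ such that
\[
\lim_{t\to+\infty}t^{n/2}e^{-Tt}I(t^\iota,1)=\kappa\,\hG_X .
\]
\end{theorem}

Thus the $\iota$ nonzero eigenvalues correspond to $\calO,\calO(1),\dots,\calO(\iota-1)$.

We recall the statements of \cite{GGI}, which concern the small quantum product $\star_{\mathrm{sm}}$. Let $\rho$ be the spectral radius of $c_1\star_{\mathrm{sm}}$. \emph{Conjecture $\calO$} asserts that $\rho$ is an eigenvalue of multiplicity one, and that each eigenvalue $u$ with $|u|=\rho$ satisfies $u^\iota=\rho^\iota$. \emph{Gamma conjecture I} asserts that the flat sections $s$ of the small quantum connection for which $e^{\rho/z}s(z)$ has moderate growth as $z\to+0$ are exactly the multiples of the section attached to $\hG_X$.

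\begin{theorem}\label{small}
Let $X$ be canonical, of dimension $n\ge3$. Then Conjecture $\calO$ and Gamma conjecture I hold for $X$. We have
\[
\rho=\begin{cases}T&\text{if }\iota\ge2,\\ A-\prod d_j!\big/\prod w_i!&\text{if }\iota=1.\end{cases}
\]
\end{theorem}

This applies, for instance, to all the terminal Fano threefolds in the lists of \cite{IF}, among them the 95 families of hypersurfaces. The formula for $\rho$ also gives the lower bound conjectured by Galkin \cite{Ga}.

\begin{corollary}\label{galkin}
If $X$ is a smooth variety of dimension $n\ge3$, then $\rho\ge n+1$, with equality only for $\P^n$.
\end{corollary}

\section{The spectrum from the D-module}\label{spectrum}

Let $\langle a,b\rangle^{0+}_d$ denote the genus zero, two-pointed, degree $d$ invariants defined by $0+$-stable quasimaps to $X$ (see \cite{CCK}). We need two known results, neither of which assumes convexity.

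\medskip
\noindent(M) \emph{Mirror theorem} (\cite{Wa}; see also \cite{Zh}): $L(q,z)^{-1}1=I(q,z)$.

\medskip
\noindent(W) \emph{Wall-crossing} (\cite{Zh}): in genus zero, and modulo terms of degree at most one in the insertions, the quasimap potential is the Gromov--Witten potential with its argument translated by the mirror map. In our case the quadratic terms give
\[
\sum_{d>0}q^d\langle a,b\rangle^{0+}_d=\sum_{d,m}\frac{q^d}{m!}\langle a,b,\tau(q),\dots,\tau(q)\rangle_{0,m+2,d}
\qquad(a,b\in\HH),
\]
where the unstable term $d=m=0$ is omitted.

\medskip
Applying $\partial$ to (W) and using the divisor equation, we obtain
\begin{equation}\label{product}
\bigl((H+\partial\tau)\star_qa,\,b\bigr)=(H\cup a,b)+\sum_{d>0}d\,q^d\langle a,b\rangle_d^{0+}.
\end{equation}

\noindent{\em 1. The primitive summand}

\begin{proposition}\label{primitive}
If $a\in\Hp$, then $\langle a,b\rangle^{0+}_d=0$ for all $b\in\HH$ and $d>0$.
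\end{proposition}

\begin{proof}
Let $Q$ and $Q_X$ be the moduli stacks of two-pointed genus zero $0+$-stable quasimaps of degree $d$ to $\P$ and to $X$. Both are proper. A point of $Q$ consists of a twisted curve $(C,x_1,x_2)$, a line bundle $\mathcal L$, and sections of the bundles $\mathcal L^{w_i}$. By stability, $C$ is a chain with one marking at each end, and $\mathcal L$ has positive degree on every component. In particular $\omega_C(x_1+x_2)$ is trivial, where $x_1,x_2$ are the marked gerbes. For every $e>0$, Serre duality gives
\[
H^1\bigl(C,\mathcal L^e(-x_1-x_2)\bigr)=H^1(C,\mathcal L^e\otimes\omega_C)=H^0(C,\mathcal L^{-e})^\ast=0 .
\]
Hence $H^1(C,\mathcal L^e)=0$ as well, and $Q$ is smooth of the expected dimension.

Let $\pi$ be the universal curve and $\mathcal E=\bigoplus_j\mathcal L^{d_j}$. The vanishing gives an exact sequence of vector bundles on $Q$:
\[
0\to\mathcal V\to\pi_\ast\mathcal E\to\pi_\ast(\mathcal E|_{x_1})\oplus\pi_\ast(\mathcal E|_{x_2})\to0,
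\qquad\mathcal V=\pi_\ast\bigl(\mathcal E(-x_1-x_2)\bigr).
\]
The $F_j$ define a section $\sigma$ of $\pi_\ast\mathcal E$ with zero locus $Q_X$. Relative to the stack of curves with a line bundle, the obstruction theory of $Q_X$ is dual to $R\pi_\ast[\bigoplus\mathcal L^{w_i}\to\mathcal E]$. So $[Q_X]^{\mathrm{vir}}$ is the localized Euler class of $\sigma$.

If a marking lies in the sector $f$, the corresponding bundle on the right of the sequence is the pullback of $\bigoplus_{d_jf\in\Z}\calO(d_j)$. By Lemma \ref{sectors}(1), the image of $\sigma$ in the right hand term is therefore the pullback of the transverse section which defines
\[
i:\bar IX\times\bar IX\hookrightarrow\bar I\P\times\bar I\P,
\]
where the bars denote rigidified inertia stacks. On the zero locus of this image, $\sigma$ is a section of $\mathcal V$. Localized Euler classes are multiplicative in exact sequences, and Gysin maps commute with proper pushforward. Hence
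\[
\ev_\ast[Q_X]^{\mathrm{vir}}=i^\ast\ev_\ast\bigl(e(\mathcal V)\cap[Q]\bigr).
\]
The right hand side lies in $\Ha\otimes\Ha$. Passing from $\bar IX$ to $IX$ only introduces constants depending on the sectors. Since $a$ is orthogonal to $\Ha$, the invariant vanishes.
\end{proof}

By (\ref{product}), the operator $(H+\partial\tau)\star_q$ acts on $\Hp$ as $H\cup$, which is nilpotent. Being self-adjoint, it also preserves $\Ha$. Solving (\ref{L}) recursively in powers of $q$, we see that $L$ preserves both summands. Thus $\nabla$ is the direct sum of connections on $\Hp$ and $\Ha$, and the flat sections of the latter are the $s_a$ with $a\in\Ha$.

\medskip
\noindent{\em 2. The hypergeometric summand}

Put $\alpha_f=\max(u_f-v_f,0)$ and $\beta_f=\max(v_f-u_f,0)$, so that $\sum\alpha_f=\ell$ and $\sum\beta_f=\ell-\iota$. For $d\ge1$, the definition of $I_d$ gives
\[
\prod_f\bigl(H+(d-f)z\bigr)^{\alpha_f}I_d=A\prod_f\bigl(H+(d-f)z\bigr)^{\beta_f}I_{d-1}.
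\]
For $0\le d<1$ the left hand side is zero, because $H^{\alpha_d}\one_d=0$. Therefore $I$ is annihilated by
\begin{equation}\label{operator}
\prod_f(z\partial-fz)^{\alpha_f}\ -\ Aq\prod_f(z\partial+z-fz)^{\beta_f}.
\end{equation}

For $a\in\Ha$ define $y_a(t)=(a,I(t^\iota,-1))$. By (\ref{L}), (M) and the homogeneity of $I$,
\begin{equation}\label{central}
(s_a(z),1)=\bigl(a,z^{c_1}z^\mu I(1,-z)\bigr)=z^{-n/2}y_a(1/z).
\end{equation}

\begin{lemma}\label{cyclic}
There is an invertible $\ell\times\ell$ matrix over $\C(t^{1/2})$ which, for every $a\in\Ha$, takes the vector $\bigl((t\partial_t)^jy_a\bigr)_{0\le j<\ell}$ to $s_a(1/t)$.
\end{lemma}

\begin{proof}
Suppose that $(a,I(q,-1))=0$ identically. The coefficient of $q^f$ gives $(a,q^{-H}I_f(-1))=0$. As $I_f(-1)$ is an invertible multiple of $\one_f$, the class $a$ is orthogonal to every $H^k\one_f$, so $a=0$. Thus the functions $(s_a,1)$ span a space of dimension $\ell$, and have nonzero Wronskian.

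Put $D=z\partial_z+z^{-1}E\star{}+\mu$. Since $E\star$ is self-adjoint and $\mu$ is skew, we have $(z\partial_z)^j(s_a,1)=(s_a,D^j1)$. It follows that $1,D1,\dots,D^{\ell-1}1$ is a basis of $\Ha\otimes\C(z)$. Now use (\ref{central}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
In the variable $t=1/z$, flat sections satisfy
\[
t\partial_ts=(-tE\star{}+\mu)s .
\]
By the formal theory of such systems \cite{Was}, the eigenvalues $u$ of $E\star$ on $\Ha$, counted with multiplicity, are given by the terms $-ut$ in the exponents of a formal fundamental solution at $t=\infty$. These are unchanged by the gauge transformation of Lemma \ref{cyclic}.

We may therefore compute them from (\ref{operator}) with $z=-1$ and $q=t^\iota$. The Newton polygon has a side of slope $0$ and length $\ell-\iota$, and a side of slope $1$ and length $\iota$. The characteristic equation of the latter is $(u/\iota)^\iota=A$. So the characteristic polynomial on $\Ha$ is $\lambda^{\ell-\iota}(\lambda^\iota-T^\iota)$. On $\Hp$ the operator is nilpotent.
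\end{proof}

\section{Asymptotics of the solutions}\label{asymptotics}

\noindent{\em 1. The sections of fastest decay}

Let
\[
g(s)=\prod_i\Gamma(w_is)\Big/\prod_j\Gamma(d_js).
\]

\begin{proposition}\label{barnes}
For $t>0$ and $s_0>0$,
\[
y_{\Psi_k}(e^{2\pi ik/\iota}t)=\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}g(s)\,t^{-\iota s}\,ds .
\]
\end{proposition}

\begin{proof}
The term $I_d$ pairs with the component of $\Psi_k$ on the sector $\fr{-d}$. For a positive integer $w$,
\[
\frac{\Gamma(1-\fr{wd}+wH)}{\prod_{0<b\le wd,\ \fr b=\fr{wd}}(wH-b)}=
\begin{cases}\Gamma(wH-wd)&\text{if }wd\notin\Z,\\ wH\,\Gamma(wH-wd)&\text{if }wd\in\Z.\end{cases}
\]
Apply this to all the $w_i$ and $d_j$, and put $f=\fr d$. The extra factors $w_iH$ and $d_jH$ combine to give $H^{u_f-v_f}$ divided by the integral in Lemma \ref{sectors}(1). Integration over the sector therefore becomes a residue:
\[
\bigl(\Psi_k,\,q^{d-H}I_d(-1)\bigr)=\Res_{s=-d}\ e^{2\pi iks}g(s)q^{-s}.
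\]
If $X_f$ is empty, $g$ has no pole at $-d$. So the left hand side of the proposition is the sum of all residues of $g(s)t^{-\iota s}$.

Since $\iota>0$, the function $g$ decays exponentially in vertical strips, and we may move the contour to the left. We may take $s_0$ irrational. The ratio $g(s-1)/g(s)$ is a rational function of degree $-\iota$ with rational poles, so it is $O((1+|s|)^{-\iota})$ on the lines $\re s\in s_0+\Z$. Hence the integral over $\re s=s_0-m$ tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $y(t)$ be the integral in Proposition \ref{barnes}. For $\re s\ge1$, Stirling's formula gives
\[
|g(s)|\le\mathrm{const}\cdot|s|^{-n/2}\,T^{-\iota\re s}\,|\Gamma(\iota s)| .
\]
Put $\zeta=\iota s$, and integrate along $\re\zeta=x$, where $x=Tt$ is large. On this line
\[
|\zeta|^{j+2}|\Gamma(\zeta)|\le|\Gamma(\zeta+j+2)|\le\Gamma(x+j+2),
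\]
and the integral of $|\zeta|^{-2}$ is $\pi/x$. Therefore
\[
(t\partial_t)^jy(t)=O\bigl(x^{-x}\Gamma(x+j+2)\bigr)=O(t^{j+2}e^{-Tt}).
\]
By Lemma \ref{cyclic}, $e^{T/|z|}s_{\Psi_k}(z)$ has moderate growth along the ray $\arg z=-2\pi k/\iota$.

By (1), the eigenvalue $Te^{-2\pi ik/\iota}$ is simple, and on this ray every other eigenvalue $u$ has $\re(u/z)<T/|z|$. Near the ray, the sectorial splitting theorem \cite{Was} separates the connection into a block of rank one and a block whose nonzero solutions are bounded below by a multiple of $e^{-T'/|z|}$, for some $T'<T$. So the flat sections with the stated bound form a space of dimension at most one. As $\Psi_k\ne0$, this proves (2).
\end{proof}

\noindent{\em 2. The limit of the $I$-function}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $G(s)=\prod\Gamma(1+d_js)/\prod\Gamma(1+w_is)$. We have
\[
\prod_{0<b\le wd,\ \fr b=\fr{wd}}(wH+b)=\frac{\Gamma(1+wH+wd)}{\Gamma(1-\fr{-wd}+wH)} .
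\]
Hence the component of $I(t^\iota,1)$ on $X_f$ is $\Phi_f(H,t)\,\hG_f$, where
\[
\Phi_f(h,t)=\sum_{m\ge0}t^{\iota(h+f+m)}G(h+f+m).
\]
Regard $h$ as a complex variable in a small disc about $0$. By Stirling's formula,
\[
G(s)=\kappa_0\,\frac{T^{\iota s}}{\Gamma(1+\iota s+n/2)}\bigl(1+O(1/s)\bigr),\qquad
\kappa_0=\frac{\iota^{(n+1)/2}}{(2\pi)^{n/2}}\left(\frac{\prod d_j}{\prod w_i}\right)^{1/2}.
\]
With $x=Tt$ and $b=\iota(h+f)+n/2$, it follows that
\[
x^{n/2}\Phi_f(h,t)=\kappa_0\sum_{m\ge0}\frac{x^{b+\iota m}}{\Gamma(1+b+\iota m)}\Bigl(1+O\bigl(\tfrac1{m+1}\bigr)\Bigr),
\]
where the error terms are independent of $t$ and uniform in $h$.

Without the error terms, the sum is $x^b$ times a Mittag-Leffler function, and is asymptotic to $e^x/\iota$. The sum of the absolute values of its terms is $O(e^x)$ uniformly in $h$, and each single term is $o(e^x)$. So the error terms contribute $o(e^x)$, and $x^{n/2}e^{-x}\Phi_f(h,t)$ converges boundedly to $\kappa_0/\iota$.

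This limit depends on neither $h$ nor $f$. By Vitali's theorem the Taylor coefficients at $h=0$ also converge, so we may substitute $h=H$. This gives (3), with $\kappa=\kappa_0T^{-n/2}/\iota$.
\end{proof}

\section{Complete intersections with canonical singularities}\label{canonical}

Let $X$ be canonical. A solution of (\ref{mirrormap}) has age less than $1$, so $d$ is an integer and $\iota=d=1$. Thus
\[
\tau(q)=\begin{cases}0&\text{if }\iota\ge2,\\ cq&\text{if }\iota=1,\end{cases}
\qquad\text{where } c=\prod d_j!\Big/\prod w_i!\,.
\]
In index one the eigenvalues are shifted by $c$, and we have to check that the largest one remains dominant. Put $\epsilon_j=d_j-w_{n+j}$ and $W=w_0+\dots+w_n$. By Lemma \ref{sectors}(2) we have $\epsilon_j>0$, and $\sum\epsilon_j=W-\iota$.

\begin{lemma}\label{shift}
If $\iota=1$, then $A/c>e^{(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $\gamma(k)=k!\,e^k/k^k$. Then $\gamma(1)=e$, and
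\[
1\le\frac{\gamma(k+1)}{\gamma(k)}=\frac e{(1+1/k)^k}\le e^{1/(2k)} .
\]
Hence $\gamma(w_i)\ge e$ and $\gamma(d_j)/\gamma(w_{n+j})\le e^{\epsilon_j/(2w_n)}$. As $\sum\epsilon_j<(n+1)w_n$, we obtain
\[
\frac Ac=\frac1e\,\prod_{i=0}^n\gamma(w_i)\,\prod_{j=1}^r\frac{\gamma(w_{n+j})}{\gamma(d_j)}
>e^{-1+(n+1)-(n+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
If $\iota\ge2$, then $\star=\star_{\mathrm{sm}}$ and $E=c_1$. The two conjectures are then parts (1) and (2) of Theorem \ref{main}, with $k=0$.

If $\iota=1$, the string equation gives $E\star{}=c_1\star_{\mathrm{sm}}{}+c$, and the flat section of the small quantum connection attached to $a$ is $e^{c/z}s_a(z)$. By Theorem \ref{main}(1), $c_1\star_{\mathrm{sm}}$ has the simple eigenvalue $A-c$, and all its other eigenvalues are $-c$. For $n\ge3$, Lemma \ref{shift} gives $A-c>c$. Hence $\rho=A-c$, and Conjecture $\calO$ holds. Since $T=A=\rho+c$, Gamma conjecture I is again Theorem \ref{main}(2).
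\end{proof}

\begin{proof}[Proof of Corollary \ref{galkin}]
As $X$ is a Fano manifold, $\iota\le n+1$, with equality only for $\P^n$. By \cite{PST}, a smooth Fano weighted complete intersection of index $\iota$ has at least $\iota$ weights equal to $1$. The derivative of $x\log x$ is at least $1+\log w_n$ for $x\ge w_n$, so
\begin{align*}
\log A&\ge(W-\iota)(1+\log w_n)-\sum_{i=0}^nw_i\log w_i\\
&=W-\iota+\sum_{i=0}^nw_i\log\frac{w_n}{w_i}-\iota\log w_n\ \ge\ n+1-\iota .
\end{align*}
If $\iota\ge2$, then $\rho\ge\iota\,e^{(n+1)/\iota-1}\ge n+1$, and equality forces $\iota=n+1$. If $\iota=1$, Lemma \ref{shift} gives $\rho>(1-e^{-1})e^n>n+1$.
\end{proof}

\begin{example} $X_5\subseteq\P(1,1,1,1,2)$

This is a terminal Fano threefold of index $1$, and $\calO(5)$ is not pulled back from the coarse space. The nonempty sectors are as follows:
\[
\begin{array}{c|c|c|c}
f&u_f&v_f&\age f\\ \hline
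0&5&1&0\\
1/2&1&0&3/2
\end{array}
\]
We have $A=3125/4$ and $c=60$. So $c_1\star_{\mathrm{sm}}$ has the simple eigenvalue $2885/4$, and all other eigenvalues are $-60$. The flat section of fastest decay corresponds to
\[
\hG_X=\frac{\Gamma(1+H)^4\,\Gamma(1+2H)}{\Gamma(1+5H)}+\pi^{3/2}\one_{1/2}.
\]
\qed
\end{example}

\begin{example} $X_3\subseteq\P(1,1,1,2)$

This surface is canonical of index $2$, so $\tau=0$, and Theorem \ref{main} gives both conjectures directly. Here $\ell=4$ and $A=27/4$. Thus $H\star$ has characteristic polynomial $\lambda^2(\lambda^2-27/4)$ on $\Ha$, and $\rho=3\sqrt3$. This agrees with the multiplication table computed geometrically by Corti and recorded in \cite{GS}.
\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{Ac} P.~Acosta, \emph{Asymptotic expansion and the LG/(Fano, general type) correspondence}, arXiv:1411.4162.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

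\bibitem{CL} D.~Cheong and C.~Li, \emph{On the conjecture $\calO$ of GGI for $G/P$}, Adv. Math. 306 (2017).

\bibitem{Ch} C.~H.~Chow, \emph{Gamma conjecture I for flag varieties}, preprint, 2025.

\bibitem{CCLT} T.~Coates, A.~Corti, Y.-P.~Lee and H.-H.~Tseng, \emph{The quantum orbifold cohomology of weighted projective spaces}, Acta Math. 202 (2009).

\bibitem{CGIJJM} T.~Coates, A.~Gholampour, H.~Iritani, Y.~Jiang, P.~Johnson and C.~Manolache, \emph{The quantum Lefschetz hyperplane principle can fail for positive orbifold hypersurfaces}, Math. Res. Lett. 19 (2012).

\bibitem{CG} A.~Corti and V.~Golyshev, \emph{Hypergeometric equations and weighted projective spaces}, Sci. China Math. 54 (2011).

\bibitem{Ga} S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem{GGI} S.~Galkin, V.~Golyshev and H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).

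\bibitem{GHIKLS} S.~Galkin, J.~Hu, H.~Iritani, H.~Ke, C.~Li and Z.~Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.

\bibitem{GI} S.~Galkin and H.~Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. 83 (2019).

\bibitem{GZ} V.~Golyshev and D.~Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. 80 (2016).

\bibitem{GS} M.~A.~Guest and H.~Sakai, \emph{Orbifold quantum D-modules associated to weighted projective spaces}, Comment. Math. Helv. 89 (2014).

\bibitem{HS} L.~Heath and M.~Shoemaker, \emph{Quantum Serre duality for quasimaps}, Eur. J. Math. 8 (2022).

\bibitem{HKLY} J.~Hu, H.-Z.~Ke, C.~Li and T.~Yang, \emph{Gamma conjecture I for del Pezzo surfaces}, Adv. Math. 386 (2021).

\bibitem{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

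\bibitem{Ir09} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

\bibitem{Ir11} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).

\bibitem{Ke} H.-Z.~Ke, \emph{Conjecture $\calO$ for projective complete intersections}, Int. Math. Res. Not. (2024).

\bibitem{PST} M.~Pizzato, T.~Sano and L.~Tasin, \emph{Effective nonvanishing for Fano weighted complete intersections}, Algebra Number Theory 11 (2017).

\bibitem{SS} F.~Sanda and Y.~Shamoto, \emph{An analogue of Dubrovin's conjecture}, Ann. Inst. Fourier 70 (2020).

\bibitem{Wa} J.~Wang, \emph{A mirror theorem for Gromov--Witten theory without convexity}, arXiv:1910.14440.

\bibitem{Was} W.~Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\bibitem{Zh} Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. 227 (2022).

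\end{thebibliography}

\end{document}
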